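\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\W{\mathcal W}
\def\DD{\mathcal D}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\one{{\bf 1}}
\def\ee{{\bf e}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\tto}{\overset{\theta}{\to}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A sharp compactness theorem]{A sharp compactness theorem for integral functionals\\ with local and non-local terms}
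\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\Gamma$-limits of sums of a local integral and a double integral on $W^{1,p}(\Omega;\R^m)$, with $\Omega\subset\R^d$. The integrands satisfy $p$-growth conditions and are equicontinuous away from the diagonal. For $p>d$ every limit is again such a sum. For $p\le d$ this may fail, and the sharp condition on the marginals of the interaction measures is their compactness in the dual of $W^{1,p}(\Omega)$. The sufficiency follows from a general result, which contains the compactness theorem of Braides and Dal Maso and also covers the critical Sobolev exponent and degenerate local terms.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the functionals
\begin{equation}\label{Phik}
\Phi_k(u):=\int_{\overline\Omega\times\overline\Omega} f_k(x,y,u(x),u(y))\,d\mu_k(x,y)+\int_\Omega g_k(x,u,\nabla u)\,dx
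\end{equation}
on $W^{1,p}(\Omega;\R^m)$. Here $\Omega\subset\R^d$ is a bounded Lipschitz open set, $1<p<\infty$, and the $\mu_k$ are positive measures which may concentrate towards the diagonal $\{x=y\}$. We ask when a subsequence $\Gamma$-converges to a functional of the same kind,
\begin{equation}\label{Phi}
\Phi(u)=\int_{\overline\Omega\times\overline\Omega} f(x,y,u(x),u(y))\,d\mu(x,y)+\int_\Omega g(x,u,\nabla u)\,dx .
\end{equation}

For local functionals such a statement requires only growth conditions. Their natural counterpart for \eqref{Phik} is
\begin{gather}
0\le f_k(x,y,s,t)\le c_1\Bigl(1+\frac{|s-t|^p}{|x-y|^p}\Bigr),\qquad c_0|\xi|^p\le g_k(x,s,\xi)\le a(x)+c_1|\xi|^p,\label{std}\\
\int_{\overline\Omega\times\overline\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^p}\,d\mu_k\le\Lambda\|u\|^p_{W^{1,p}}\qquad\hbox{for all }u\in W^{1,p}(\Omega),\label{B}
\end{gather}
with $c_0,c_1,\Lambda>0$ and $a\in L^1(\Omega)$. We also suppose that, away from the diagonal, the $f_k$ are locally equicontinuous in $(s,t)$. This cannot be omitted (Example \ref{exosc}).

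Under these assumptions Theorem \ref{sharp} answers the question. If $p>d$ nothing else is needed. If $p\le d$ the condition is that \emph{the marginals of $\mu_k$ be relatively compact in the dual of $W^{1,p}(\Omega)$}. It holds if and only if, for all choices of $f_k$ and $g_k$, the limits have the form \eqref{Phi} with $f\mu$ equal to the weak limit of $f_k\mu_k$ off the diagonal. If it fails, there are measures with marginals dominated by those of $\mu_k$ and by the Lebesgue measure for which the limit has no representation \eqref{Phi} at all.

The closest earlier result is due to Braides and Dal Maso \cite{BDM}, who proved \eqref{Phi} for $m=1$ and integrals with respect to the Lebesgue measure. Besides bounds far from the diagonal, they assume that:
\begin{itemize}
\item $f_k$ is comparable, \emph{from above and from below}, with a convex function of $s-t$, up to terms of subcritical growth $q<p^*$;
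\item this convex function is at most $b_k(x,y)|s-t|^p/|x-y|^p$, where $b_k$ has one bounded marginal and a weak limit of a prescribed form;
\item $f_k$ is asymptotically invariant under addition of constants, and $g_k$ is coercive and independent of $u$.
\end{itemize}
Our general result, Theorem \ref{main}, contains this case (Corollary \ref{leb}). It allows for $m\ge1$, singular measures, $q=p^*$, and degenerate $g_k$, and it needs no invariance. We also determine the role of the convex lower bound. It can be deleted if both marginals of $b_k$ are bounded, but not if only one of them is (Proposition \ref{onemarg}).

Other related results treat the two kinds of interaction separately, or treat special integrands. In \cite{BDM1} the integrand $f(s,t)$ is fixed and $\mu_k$ converges in a Sobolev cut norm, so that the two terms do not interact. The compactness theorem of \cite{AABPT} deals with convolution-type energies whose limit is purely local. For $p$-homogeneous convolution energies, sharp conditions for convergence to a local limit are given in \cite{DDP,GS}. The quadratic case belongs to the theory of Dirichlet forms \cite{M}. A limit without integral representation was found in \cite{BDM2} for $2\ne p\le d$, with measures that violate \eqref{B}. Its mechanism, the freedom of the values of $u$ on sets of small capacity, is also behind our examples for $p\le d$.

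As in \cite{BDM}, we study separately the energy off the diagonal (Section \ref{off}) and on it (Section \ref{diag}). For the first part we adapt an idea of \cite{BDM1}, namely testing the marginals with $|u_k-u|$. For the second part we show that the energy measures of recovery sequences have a minimal limit. In \cite{BDM} the lower semicontinuity of the diagonal part comes from the weak continuity of the limit double integral, which is not available here. We obtain it instead from locality on Borel sets and the decomposition lemma of \cite{FMP}, and then apply the representation theorem of \cite{BFLM} (Section \ref{rep}). The main theorems are in Section \ref{glob}, and the counterexamples in Section \ref{ex}.

\section{Setting of the problem}

\subsection{Notation}
We set $\W:=W^{1,p}(\Omega;\R^m)$ and $X:=\overline\Omega$. The diagonal of $X\times X$ is $\Delta$, and
$$
Y:=(X\times X)\setminus\Delta,\qquad \Delta_\delta:=\{(x,y)\in X\times X:|x-y|<\delta\}.
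$$
Measures on $X$ are identified with measures on $\Delta$ through $x\mapsto(x,x)$. The Lebesgue measures on $\Omega$ and $\Omega\times\Omega$ are $\LL^d$ and $\LL^{2d}$, and $\sigma\res B$ is the restriction of $\sigma$ to $B$. Weak$^*$ convergence is tested with $C(X\times X)$, and weak$^*$ convergence \emph{locally in $Y$} with $C_c(Y)$. A \emph{smooth} function is the restriction of a $C^\infty$ function on $\R^d$. The first vector of a canonical basis is $\ee$, and $C$ is a constant that may change from line to line. All $\Gamma$-limits are sequential.

Every $u\in\W$ is identified with the quasicontinuous representative of an extension to $\R^d$. This is determined on $X$ up to a set of zero $p$-capacity. A strongly convergent sequence in $\W$ has a subsequence converging outside such a set (see \cite{EG}). A \emph{kernel} is a finite positive Borel measure on $Y$ whose two marginals vanish on sets of zero $p$-capacity. The $\mu_k$ are always kernels, and $f_k,g_k$ are non-negative Borel functions. We write
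$$
Du(x,y):=\frac{u(x)-u(y)}{|x-y|},\qquad f_k[u]:=f_k(x,y,u(x),u(y)),\qquad g_k[u]:=g_k(x,u,\nabla u).
$$

\subsection{Hypotheses}\label{hyp}
We fix $1\le q<\infty$, with $q\le p^*:=dp/(d-p)$ if $p<d$. We also fix a constant $c>0$, non-negative Borel functions $a,\alpha\in L^1(\Omega)$, and Borel functions $\theta_k\colon\Omega\to[0,c]$. For $u_k,u\in\W$ we write $u_k\tto u$ if
$$
u_k\to u\hbox{ in }L^p\qquad\hbox{and}\qquad\sup_k\int_\Omega\theta_k|\nabla u_k|^p\,dx<\infty.
$$
If $\theta_k$ is a fixed positive constant, this is the weak convergence in $\W$.

\begin{definition}\rm
A sequence of kernels $\sigma_k$ with bounded masses is \emph{diffuse} if
$$
\sigma_k(\{(x,y):|z_k(x)|\vee|z_k(y)|>\e\})\to0\qquad\hbox{whenever }z_k\tto0\hbox{ and }\e>0.
$$
It is \emph{half-diffuse} if this holds with $\wedge$ in place of $\vee$.
\end{definition}

Both properties pass to subsequences, since we may set $z_k=0$ for the missing indices. If both marginals are at most $C\LL^d$ the sequence is diffuse, and if one of them is, it is half-diffuse.

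\medskip\noindent
1. {\em Growth}. We have
\begin{gather}
g_k(x,s,\xi)\le a(x)+\theta_k(x)|\xi|^p,\label{grg}\\
f_k(x,y,s,t)\le a_k(x,y)+h_k\Bigl(x,y,\frac{s-t}{|x-y|}\Bigr)+\rho_k(x,y)\,\ell(x,y,s,t),\label{grf}
\end{gather}
where $\ell(x,y,s,t):=(\alpha(x)+|s|^q)(\alpha(y)+|t|^q)$, and $a_k,h_k,\rho_k$ are non-negative Borel functions with
$$
a_k\le1,\qquad h_k(x,y,\tau)\le|\tau|^p,\qquad\rho_k\mu_k\le c\LL^{2d}.
$$
The function $h_k(x,y,\cdot)$ is convex and, if $m\ge2$, depends only on $|\tau|$. We omit its arguments $x,y$ from now on.

\medskip\noindent
2. {\em Bounds on the kernels}. The sequence $\mu_k$ is half-diffuse, the sequence $a_k\mu_k$ is diffuse, and
\begin{gather}
\limsup_k\mu_k(B\times B)\le c|B|\quad\hbox{for every open ball }B\subset\R^d,\label{ball}\\
\limsup_k\int_Y h_k(Dv)\,d\mu_k\le c\quad\hbox{for every smooth $v$ with }\|v\|_\W\le1.\label{U}
\end{gather}

\medskip\noindent
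3. {\em Control of the majorant}. For all $k$ and all $u\in\W$,
\begin{equation}\label{control}
\int_Y h_k(2Du)\,d\mu_k+\int_\Omega\theta_k|\nabla u|^p\,dx\le c\bigl(1+\|u\|^p_{L^p}+\Phi_k(u)\bigr).
\end{equation}

\medskip\noindent
4. {\em Equicontinuity away from the diagonal}. For every $n\in\N$ there are $k_n\in\N$, a modulus of continuity $\omega_n$, and Borel functions $\pi^n_k\ge0$ such that $(\pi^n_k\mu_k)_k$ is diffuse and
\begin{equation}\label{far}
\begin{gathered}
f_k(x,y,s,t)\le\pi^n_k(x,y),\\
|f_k(x,y,s,t)-f_k(x,y,s',t')|\le\pi_k^n(x,y)\,\omega_n(|s-s'|+|t-t'|)
\end{gathered}
\end{equation}
whenever $k\ge k_n$, $|x-y|>1/n$, and $|s|,|t|,|s'|,|t'|\le n$.

\begin{remark}\rm
Under \eqref{std} and \eqref{B} we shall take $h_k(\tau)=|\tau|^p$. Then \eqref{control} follows from the coerciveness of $g_k$ and imposes no lower bound on $f_k$. A general $h_k$ is needed to include \cite{BDM} and the case $g_k=0$. A condition similar in spirit to \eqref{control} is hypothesis (H0$'$) in \cite{AABPT}.
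\end{remark}

Hypotheses 1--4 are in force until the end of Section \ref{rep}.

\subsection{Energy measures}\label{meas}
For $u\in\W$ we define two measures on $X\times X$:
$$
E_k(u):=f_k[u]\mu_k+g_k[u]\LL^d,\qquad H_k(u):=h_k(2Du)\mu_k+\theta_k|\nabla u|^p\LL^d.
$$
Let $\DD$ be a countable dense subset of $\{\varphi\in C(X\times X):\varphi>0\}$ with $1\in\DD$. We set $\Phi^\varphi_k(u):=\int\varphi\,dE_k(u)$ on $\W$, and $\Phi_k^\varphi:=+\infty$ on $L^p\setminus\W$. By \cite[Theorem 8.5]{DM} we may pass to a subsequence such that, for every $\varphi\in\DD$, the functionals $\Phi_k^\varphi$ $\Gamma$-converge in $L^p$ to a lower semicontinuous functional $\Phi^\varphi$. We may also suppose that $\mu_k\weakstar\beta$. By \eqref{ball} and differentiation of measures,
\begin{equation}\label{beta}
\beta\res\Delta\le c\LL^d.
\end{equation}

A sequence $u_k$, possibly defined only along a further subsequence, is \emph{admissible} for $u\in\W$ if $u_k\to u$ in $L^p$ and $\sup_k\Phi_k(u_k)<\infty$. By \eqref{control} the masses of $H_k(u_k)$ are then bounded, and $u_k\tto u$.

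\section{The limit off the diagonal}\label{off}
We begin with two properties of diffuse sequences.

\begin{lemma}\label{diffuse}
Let $\sigma_k$ be diffuse, let $u_k\tto u$, and let $v_j$ be smooth functions converging to $u$ in $\W$. Then for every $\e>0$
\begin{equation}\label{close}
\lim_j\limsup_k\sigma_k(\{|u_k-v_j|(x)\vee|u_k-v_j|(y)>\e\})=0,
\end{equation}
and consequently
\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_k\sigma_k(\{|u_k(x)|\vee|u_k(y)|>M\})=0.
\end{equation}
Moreover, if $\sigma_k\weakstar\sigma$, then $\sigma\res Y$ is a kernel.
\end{lemma}

\begin{proof}
If \eqref{close} fails, there are increasing sequences $j_i,k_i$ along which these measures stay away from zero. This is impossible, since $u_{k_i}-v_{j_i}\tto0$. As each $v_j$ is bounded, \eqref{tail} follows.

If $K\subset X$ is compact with zero capacity, there are smooth $v_j\to0$ in $\W$ with $|v_j|\ge1$ on $K$. The open set $\{|v_j(x)|\vee|v_j(y)|>1/2\}$ contains $(K\times X)\cup(X\times K)$. By \eqref{close} with $u_k=0$, the latter set is $\sigma$-negligible. Inner regularity extends this to Borel sets of zero capacity.
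\end{proof}

\begin{proposition}\label{offd}
There are a subsequence, a kernel $\mu$, and a Borel function $f\colon Y\times\R^m\times\R^m\to[0,\infty)$, continuous in $(s,t)$, with the following property. If $u_k\tto u$ along any further subsequence and $0\le\varphi\in C_c(Y)$, then
\begin{equation}\label{offlim}
\int\varphi f[u]\,d\mu\le\liminf_k\int\varphi f_k[u_k]\,d\mu_k .
\end{equation}
If $u_k$ is also bounded in $L^\infty$, then $f_k[u_k]\mu_k\weakstar f[u]\mu$ locally in $Y$. In particular
\begin{equation}\label{ident}
f_k(\cdot,\cdot,s,t)\mu_k\weakstar f(\cdot,\cdot,s,t)\mu\quad\hbox{locally in $Y$, for all }s,t\in\R^m.
\end{equation}
\end{proposition}

\begin{proof}
By a diagonal argument we may assume that $\pi_k^n\mu_k\weakstar\sigma^n$ for every $n$, and that $f_k(\cdot,\cdot,s,t)\mu_k\weakstar\mu^{s,t}$ locally in $Y$ for all rational $s,t$. Let $\mu:=\sum_n\e_n\sigma^n\res Y$, with $\e_n>0$ so small that $\mu$ is finite. By Lemma \ref{diffuse} it is a kernel.

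By \eqref{far} we have $\mu^{s,t}\ll\mu$. Let $f(\cdot,\cdot,s,t)$ and $\pi^n$ be the densities of $\mu^{s,t}$ and $\sigma^n\res Y$. Outside a $\mu$-negligible set, $f$ satisfies \eqref{far} with $\pi^n$ in place of $\pi^n_k$, for all $n$ and all rational arguments. We extend $f$ by continuity in $(s,t)$, and set $f=0$ on the negligible set.

Let $\chi\colon\R^m\to[0,1]$ be Lipschitz with compact support, and set $\hat f_k:=\chi(s)\chi(t)f_k$ and $\hat f:=\chi(s)\chi(t)f$. We claim that
\begin{equation}\label{hat}
\int\varphi\hat f_k[u_k]\,d\mu_k\to\int\varphi\hat f[u]\,d\mu .
\end{equation}
For a sufficiently large $n$, the functions $\hat f_k$ satisfy \eqref{far} on $\supp\varphi$ for \emph{all} $s,t,s',t'$, with a new modulus $\hat\omega$. The same is true of $\hat f$, with $\pi^n$. If $u_k=u$ is smooth, \eqref{hat} follows by taking a fine partition of unity on $\supp\varphi$ and replacing $(u(x),u(y))$ by rational constants. In general, take $v_j$ as in Lemma \ref{diffuse}. By \eqref{close} for $\pi^n_k\mu_k$,
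$$
\limsup_j\limsup_k\int\varphi\,\bigl|\hat f_k[u_k]-\hat f_k[v_j]\bigr|\,d\mu_k\le C\hat\omega(2\e)\qquad\hbox{for every }\e>0.
$$
Along a subsequence $\int\varphi\hat f[v_j]\,d\mu\to\int\varphi\hat f[u]\,d\mu$ by dominated convergence. This proves \eqref{hat}.

Letting $\chi$ increase to $1$ we get \eqref{offlim}. If $u_k$ is bounded in $L^\infty$, we take $\chi=1$ on a large ball.
\end{proof}

This subsequence is fixed from now on. We call a set $\mathcal K\subset\W$ \emph{tame} if for every $\eta>0$ there is $L$ such that every $w\in\mathcal K$ satisfies $\|w-v\|_\W<\eta$ for some smooth $v$ with $\|v\|_{W^{1,\infty}(\R^d)}\le L$. Compact sets are tame. A tame set is bounded, and the functions $|\nabla w|^p$, $w\in\mathcal K$, are equi-integrable.

\begin{lemma}\label{tame}
If $\mathcal K$ is tame, then
\begin{equation}\label{small}
\sup_{w\in\mathcal K}\int_Yf[w]\,d\mu<\infty,\qquad\lim_{\delta\to0}\sup_{w\in\mathcal K}\int_{\Delta_\delta}f[w]\,d\mu=0.
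\end{equation}
If $w_j\to u$ strongly in $\W$, then $f[w_j]\to f[u]$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
We show that for every $\e>0$ there is a finite measure $\gamma$ on $Y$ such that
\begin{equation}\label{star}
\int_Bf[w]\,d\mu\le\gamma(B)+\e\qquad\hbox{for all $w\in\mathcal K$ and all Borel }B\subset Y.
\end{equation}
Let $\eta\le1/2$, let $L$ and $v$ be as in the definition, and let first $w$ be any smooth function with $\|w-v\|_\W<\eta$. By convexity,
$$
h_k(Dw)\le(1-\eta)h_k\Bigl(\frac{Dv}{1-\eta}\Bigr)+\eta\,h_k\Bigl(D\frac{w-v}\eta\Bigr)\le(2L)^p+\eta\,h_k\Bigl(D\frac{w-v}\eta\Bigr).
$$
Let $\varphi\in C_c(Y)$ with $0\le\varphi\le1$. From \eqref{grf}, \eqref{U} and \eqref{offlim} we get
$$
\int\varphi f[w]\,d\mu\le(1+(2L)^p)\int\varphi\,d\beta+c\int\varphi\,\ell[w]\,d\LL^{2d}+c\eta\le\int\varphi\,d\gamma+C\eta,
$$
where $\gamma:=(1+(2L)^p)\beta\res Y+4^qc\,(\alpha(x)+L^q)(\alpha(y)+L^q)\LL^{2d}$. In the last step we used $|w|^q\le2^q(|v|^q+|w-v|^q)$ and the Sobolev embedding. The latter gives $\|v\|_{L^q}\le C$ and $\|w-v\|_{L^q}\le C\eta$, with $C$ independent of $\eta$. By regularity of measures the inequality holds for $\varphi=\one_B$. By approximation and Fatou's lemma it holds for non-smooth $w$. This proves \eqref{star}, and hence \eqref{small}.

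If $w_j\to u$ in $\W$, every subsequence has a further subsequence such that $f[w_j]\to f[u]$ outside a $\mu$-negligible set $N$. Apply \eqref{star} to the compact set $\{w_j\}\cup\{u\}$. By Egorov's theorem the convergence is uniform on $Y\setminus(N\cup B)$ for some $B$ with $\gamma(B)<\e$. Hence $\limsup_j\|f[w_j]-f[u]\|_{L^1(\mu)}\le4\e$.
\end{proof}

\section{The limit on the diagonal}\label{diag}
Let $\bar a:=a+c$. The aim of this section is the following result.

\begin{proposition}\label{lambda}
For every $u\in\W$ there is a measure $\lambda_u$ on $X$ with
\begin{equation}\label{upper}
0\le\lambda_u\le(\bar a+2c|\nabla u|^p)\LL^d
\end{equation}
such that $E(u):=f[u]\mu+\lambda_u$ has the following properties:
\begin{itemize}
\item[(i)] $\Phi^\varphi(u)=\int\varphi\,dE(u)$ for all $\varphi\in\DD$;
\item[(ii)] $E_k(u_k)\weakstar E(u)$ for every recovery sequence $u_k$ for $\Phi^1(u)$;
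\item[(iii)] if $v_k$ is admissible for $u$ and $E_k(v_k)\weakstar E'$, then $E'\ge E(u)$;
\item[(iv)] if $u=v$ a.e.\ in an open set $A\subset\Omega$, then $\lambda_u\res A=\lambda_v\res A$.
\end{itemize}
\end{proposition}

It will be deduced from an upper bound, a truncation lemma and a comparison lemma.

\begin{lemma}\label{ub}
For all $u\in\W$ and $\varphi\in\DD$,
$$
\Phi^\varphi(u)\le\int_Y\varphi f[u]\,d\mu+\int_\Omega\varphi(x,x)(\bar a+2c|\nabla u|^p)\,dx .
$$
\end{lemma}

\begin{proof}
The right-hand side is continuous on $\W$ by Lemma \ref{tame}, and $\Phi^\varphi$ is lower semicontinuous. We may therefore assume that $u$ is smooth. Then
$$
E_k(u)\le\bigl(1+(|\nabla u(x)|+C|x-y|)^p\bigr)\mu_k+c\,\ell[u]\LL^{2d}+(a+c|\nabla u|^p)\LL^d .
$$
By \eqref{beta}, any cluster point of $E_k(u)$ is at most $(\bar a+2c|\nabla u|^p)\LL^d$ on $\Delta$. On $Y$ it equals $f[u]\mu$ by Proposition \ref{offd}.
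\end{proof}

We use the truncations
$$
T_j(s):=(s\wedge2^j)\vee(-2^j)\ \hbox{ if }m=1,\qquad T_j(s):=\bigl(|s|\wedge(2^{j+1}-|s|)^+\bigr)\frac s{|s|}\ \hbox{ if }m\ge2.
$$
They are $1$-Lipschitz, $|T_j|\le2^j$, and $T_j(s)=s$ for $|s|\le2^j$. Hence $T_ju\to u$ in $\W$. Put $\gamma_j(s,t):=|T_js-T_jt|/|s-t|\le1$ for $s\ne t$. The function $h_k$ is convex and vanishes at $0$, and either $T_j$ is monotone or $h_k$ is radial. Therefore
\begin{equation}\label{contr}
h_k(r(T_js-T_jt))\le\gamma_j(s,t)\,h_k(r(s-t))\qquad\hbox{for all }r>0.
\end{equation}
In particular $H_k(T_ju)\le H_k(u)$. Moreover,
\begin{equation}\label{four}
\sum_{j:\,2^j<|s|\vee|t|}\gamma_j(s,t)\le4 .
\end{equation}
Indeed, let $|s|\le|t|$. At most two indices satisfy $|t|/4\le2^j<|t|$. If $2^j<|t|/4$ and $T_js\ne T_jt$, then either $|s|<2^{j+1}$, or $m=1$ and $st<0$. In both cases $|s-t|\ge|t|/2$, so that $\gamma_j\le2^{j+2}/|t|$. These terms add up to at most $2$.

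The next lemma is a non-local form of De Giorgi's averaging over truncation levels.

\begin{lemma}\label{trunc}
Let $u_k$ be admissible for $u$, with $E_k(u_k)\weakstar E$. Along a subsequence, $E_k(T_ju_k)\weakstar E^j$ for every $j$, and
$$
E^j\res\Delta\le E\res\Delta+\sigma_j,
$$
where $\sigma_j$ are positive measures whose masses tend to $0$.
\end{lemma}

\begin{proof}
Let $A_k^j:=\{|u_k|>2^j\}$ and $S^j_k:=(A^j_k\times X)\cup(X\times A^j_k)$. By \eqref{grg} and \eqref{grf},
$$
E_k(T_ju_k)\le E_k(u_k)+c(\alpha(x)+2^{jq})(\alpha(y)+2^{jq})\LL^{2d}+\sigma'_{jk}+\sigma''_{jk},
$$
where
$$
\sigma'_{jk}:=a_k\mu_k\res S^j_k+a\LL^d\res A^j_k,\qquad
\sigma''_{jk}:=h_k(DT_ju_k)\mu_k\res S^j_k+\theta_k|\nabla T_ju_k|^p\LL^d\res A^j_k .
$$
We have $\nabla T_ju_k=0$ a.e.\ in $A_k^{j+1}$. Together with \eqref{contr} and \eqref{four}, this gives $\sum_j\sigma''_{jk}\le4H_k(u_k)$. So for fixed $j$ all these measures have bounded masses, and we may assume that they converge as $k\to\infty$.

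The masses of $\lim_k\sigma''_{jk}$ are summable in $j$. Those of $\lim_k\sigma'_{jk}$ tend to $0$, by \eqref{tail} for $a_k\mu_k$ and the integrability of $a$. The term containing $\LL^{2d}$ does not depend on $k$ and vanishes on $\Delta$. It remains to set $\sigma_j:=\lim_k(\sigma'_{jk}+\sigma''_{jk})$.
\end{proof}

\begin{lemma}\label{comp}
Let $\varphi\in\DD$, and let $u,v\in\W$ coincide a.e.\ in a relatively open set $A\subset X$. Let $u_k$ be a recovery sequence for $\Phi^\varphi(u)$, and let $v_k$ be admissible for $v$. If $E_k(u_k)\weakstar E$ and $E_k(v_k)\weakstar E'$ along the same subsequence, then
$$
E\res Y=f[u]\mu\qquad\hbox{and}\qquad E\res\Delta\le E'\res\Delta\ \hbox{ on }A .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{ub}, $u_k$ is admissible after discarding finitely many terms. We set $\lambda:=E\res\Delta$ and $\lambda':=E'\res\Delta$. We may assume that $H_k(u_k)\weakstar H$ and $H_k(v_k)\weakstar H'$, and that Lemma \ref{trunc} holds for both sequences, with remainders $\sigma_j$ and $\sigma_j'$.

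By Proposition \ref{offd} and Lemma \ref{trunc},
$$
\Phi^\varphi(T_ju)\le\int\varphi f[T_ju]\,d\mu+\int\varphi\,d(\lambda+\sigma_j).
$$
We let $j\to\infty$, using Lemma \ref{tame} and the lower semicontinuity of $\Phi^\varphi$. Since $\Phi^\varphi(u)=\int\varphi\,dE$, we get $\int_Y\varphi\,dE\le\int\varphi f[u]\,d\mu$. On the other hand $E\res Y\ge f[u]\mu$ by \eqref{offlim}. This proves the first claim.

Now let $K\subset A$ be compact and non-empty, let $\psi:=\dist(\cdot,K)$, and let $r>0$ be such that $X\cap\{\psi\le4r\}\subset A$. We put
$$
\zeta:=1\wedge(2-\psi/r)^+,\qquad\chi:=1\wedge(4-\psi/r)^+ .
$$
For fixed $j$ let $z_k:=T_jv_k-T_ju_k$ and $w_k:=T_ju_k+\zeta z_k$. These sequences are bounded in $L^\infty$, and $\chi z_k\tto0$, $w_k\tto T_ju$. We have
$$
Dw_k=\zeta(x)DT_jv_k+(1-\zeta(x))DT_ju_k+z_k(y)D\zeta,
$$
and the same identity holds with $\zeta(y),z_k(x)$ in place of $\zeta(x),z_k(y)$. At each point we choose the better of the two. By convexity,
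\begin{align*}
h_k(Dw_k)&\le h_k(2Du_k)+h_k(2Dv_k)+2^p|D\zeta|^p\bigl(|z_k(x)|\wedge|z_k(y)|\bigr)^p,\\
|\nabla w_k|^p&\le2^p\bigl(|\nabla u_k|^p+|\nabla v_k|^p+r^{-p}|\chi z_k|^p\bigr).
\end{align*}
The last term of the first line is uniformly bounded. If $(x,y)\in\Delta_r$ and $D\zeta(x,y)\ne0$, then $\chi(x)=\chi(y)=1$. Since $\mu_k$ is half-diffuse, the $\mu_k$-integral of that term over $\Delta_r$ therefore tends to $0$. By \eqref{grg}, \eqref{grf} and \eqref{beta}, the sequence $E_k(w_k)$ has a cluster point $\hat E$, and
$$
\hat E\res\Delta\le\Theta:=\bar a\LL^d+2^p(H+H')\res\Delta .
$$
The finite measure $\Theta$ does not depend on $j$ and $r$.

On $Y$ we have $\hat E=f[T_ju]\mu$. On the open set $\{\psi<r\}^2$ we have $E_k(w_k)=E_k(T_jv_k)$, and on $\{\psi>2r\}^2$ we have $E_k(w_k)=E_k(T_ju_k)$. Hence
\begin{multline*}
\Phi^\varphi(T_ju)\le\int\varphi\,d\hat E\le\int\varphi f[T_ju]\,d\mu+\int_{\{\psi<r\}}\varphi\,d\lambda'+\int_{X\setminus K}\varphi\,d\lambda\\
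+\int_{\{r\le\psi\le2r\}}\varphi\,d\Theta+\int\varphi\,d(\sigma_j+\sigma'_j).
\end{multline*}
We let $j\to\infty$ and then $r\to0$. Since $\Phi^\varphi(u)=\int\varphi f[u]\,d\mu+\int\varphi\,d\lambda$, we obtain $\int_K\varphi\,d\lambda\le\int_K\varphi\,d\lambda'$. As $K$ is arbitrary and $\varphi>0$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{lambda}}]
Let $u_k$ be a recovery sequence for $\Phi^1(u)$, and let $E_k(u_k)\weakstar E$ along a subsequence. Given $\varphi\in\DD$, let $v_k$ be a recovery sequence for $\Phi^\varphi(u)$, with $E_k(v_k)\weakstar E'$ along a further subsequence. Lemma \ref{comp}, applied in both directions with $A=X$, gives $E=E'$. Thus $\Phi^\varphi(u)=\int\varphi\,dE$ for all $\varphi\in\DD$, which determines $E$ uniquely. With $\lambda_u:=E\res\Delta$ we obtain (i) and (ii).

Inequality \eqref{upper} follows from (i), Lemma \ref{ub} and the density of $\DD$. Property (iii) follows from (ii), \eqref{offlim} and Lemma \ref{comp}. For (iv), apply Lemma \ref{comp} in both directions to recovery sequences for $\Phi^1(u)$ and $\Phi^1(v)$.
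\end{proof}

\section{Integral representation of the diagonal part}\label{rep}

\begin{theorem}\label{repth}
There is a Borel function $g\colon\Omega\times\R^m\times\R^{m\times d}\to[0,\infty)$, with $g(x,s,\xi)\le\bar a(x)+2c|\xi|^p$, such that $\lambda_u=g[u]\LL^d$ for all $u\in\W$.
\end{theorem}

The main point is the weak lower semicontinuity of $u\mapsto\lambda_u(B)$. We first prove it along tame sequences.

\begin{lemma}\label{lsc1}
If $\{w_j\}$ is tame and $w_j\to u$ in $L^p$, then $\lambda_u(B)\le\liminf_j\lambda_{w_j}(B)$ for every Borel set $B\subset\Omega$.
\end{lemma}

\begin{proof}
By Proposition \ref{lambda}(i), $\int\varphi\,dE(u)\le\liminf_j\int\varphi\,dE(w_j)$ for $\varphi\in\DD$. The masses of $E(w_j)$ are bounded by \eqref{small} and \eqref{upper}. So the inequality extends to all continuous $\varphi\ge0$, and then to characteristic functions of open sets. For $A\subset\Omega$ open we use the set $(A\times A)\cap\Delta_\delta$ and get
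$$
\lambda_u(A)\le\liminf_j\lambda_{w_j}(A)+\sup_j\int_{\Delta_\delta}f[w_j]\,d\mu .
$$
The last term vanishes as $\delta\to0$, by \eqref{small}. Finally, by \eqref{upper} and equi-integrability, we can choose $A\supset B$ so that $\sup_j\lambda_{w_j}(A\setminus B)$ is arbitrarily small.
\end{proof}

The passage from locality on open sets to locality on Borel sets is an idea of Buttazzo and Dal Maso \cite{BD}.

\begin{lemma}\label{borel}
If $u,v\in\W$ coincide a.e.\ in a Borel set $B\subset\Omega$, then $\lambda_u(B)=\lambda_v(B)$.
\end{lemma}

\begin{proof}
Let $z:=v-u$, and let $z_j$ be smooth functions converging to $z$ in $\W$ and a.e. Choose $\e_j\to0^+$ such that $|\{|z_j-z|\ge\e_j\}|\to0$. Let $\hat z_j$ be obtained by truncating each component of $z_j$ at $\pm\e_j$. Since $\nabla z^i=0$ a.e.\ in $\{z^i=0\}$ for each component $z^i$, we have $\hat z_j\to0$ in $\W$. Hence $v_j:=u+z_j-\hat z_j\to v$ in $\W$.

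Moreover $v_j=u$ in the open set $A_j:=\Omega\cap\{|z_j|<\e_j\}$, and $|B\setminus A_j|\to0$. By Lemma \ref{lsc1}, Proposition \ref{lambda}(iv) and \eqref{upper},
$$
\lambda_v(B)\le\liminf_j\Bigl(\lambda_u(B\cap A_j)+\int_{B\setminus A_j}(\bar a+2c|\nabla v_j|^p)\,dx\Bigr)\le\lambda_u(B).
$$
We conclude by exchanging $u$ and $v$.
\end{proof}

\begin{proposition}\label{lsc2}
If $u_j\weak u$ in $\W$, then $\lambda_u(B)\le\liminf_j\lambda_{u_j}(B)$ for every Borel set $B\subset\Omega$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is a limit, and extend $u_j$ to a bounded sequence in $W^{1,p}$ of an open ball containing $X$. The decomposition lemma \cite[Lemma 1.2]{FMP} gives a subsequence and $W^{1,p}$ functions $w_j$ on this ball such that $|\{w_j\ne u_j\}|\to0$ and $|\nabla w_j|^p$ is equi-integrable. By Poincar\'e's inequality $w_j$ is bounded in $W^{1,p}$, so that $w_j\to u$ in $L^p(\Omega)$.

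We multiply $w_j$ by a fixed cut-off function equal to $1$ on $X$, and regard it as defined on $\R^d$. Then $G_j^p$ is equi-integrable, where $G_j:=|w_j|+|\nabla w_j|$. For $L>0$, Lipschitz truncation (see \cite[Section 6.6.3]{EG}) gives $v_j$ with
$$
\|v_j\|_{W^{1,\infty}(\R^d)}\le CL,\qquad L^p|\{v_j\ne w_j\}|\le C\int_{\{G_j>L/2\}}G_j^p\,dx .
$$
Thus $\sup_j\|v_j-w_j\|_{W^{1,p}}\to0$ as $L\to\infty$. Mollifying $v_j$, we see that $\{w_j\}$ is tame. By Lemmas \ref{lsc1} and \ref{borel},
$$
\lambda_u(B)\le\liminf_j\Bigl(\lambda_{u_j}(B)+\int_{\Omega\cap\{w_j\ne u_j\}}(\bar a+2c|\nabla w_j|^p)\,dx\Bigr)=\lim_j\lambda_{u_j}(B).
$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{repth}}]
We use the following result \cite[Theorem 2]{BFLM}. Let $\FF(u,A)$ be defined for $u\in\W$ and $A\subset\Omega$ open. Suppose that $\FF(u,\cdot)$ is the restriction of a Radon measure, that $\FF(u,A)$ depends only on $u|_A$, that $\FF(\cdot,A)$ is $L^1$-lower semicontinuous, and that
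$$
\frac1C\int_A|\nabla u|^p\,dx\le\FF(u,A)\le C\int_A(1+|\nabla u|^p)\,dx .
$$
Then $\FF(u,A)=\int_A\tilde g[u]\,dx$, with
$$
\tilde g(x,s,\xi):=\limsup_{r\to0}r^{-d}\,{\bf m}\bigl(s+\xi(\cdot-x),Q_r(x)\bigr).
$$
Here $Q_r(x)$ is the cube with centre $x$ and side $r$, and ${\bf m}(l,Q)$ is the infimum of $\FF(v,Q)$ over the functions $v$ equal to $l$ near $\partial Q$.

The function $\tilde g$ is Borel, because ${\bf m}(s+\xi(\cdot-x),Q_r(x))$ is upper semicontinuous in $(x,r,s,\xi)$. Indeed, let $v$ be a competitor for $(l,Q)$, extended by $l$. Then $v+(1-\chi)(l'-l)$ is a competitor with almost the same energy for nearby data $(l',Q')$, provided $\chi\in C_c^\infty(Q)$ equals $1$ on an open set that contains $\supp(v-l)$ and fills most of $Q$.

For $N\in\N$ let $B_N:=\{\bar a\le N\}$ and
$$
\FF_N(u,A):=\lambda_u(A\cap B_N)+\int_A|\nabla u|^p\,dx.
$$
By Proposition \ref{lambda}, only the semicontinuity of $\FF_N$ has to be checked. Let $u_j\to u$ in $L^1$ with $\FF_N(u_j,A)$ bounded. Let $A'\subset\subset A$ be open, and let $\chi\in C^\infty_c(A)$ equal $1$ on $A'$. By Poincar\'e's inequality on finitely many balls, $\chi u_j\weak\chi u$ in $\W$. Locality and Proposition \ref{lsc2} give $\FF_N(u,A')\le\liminf_j\FF_N(u_j,A)$, and we let $A'$ increase to $A$.

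Let $\tilde g_N$ represent $\FF_N$, and set $g:=\tilde g_N-|\xi|^p$ for $x\in B_N\setminus B_{N-1}$. Then $\lambda_u=g[u]\LL^d$. By \eqref{upper} this remains true after truncating $g$ between $0$ and $\bar a+2c|\xi|^p$.
\end{proof}

\section{Global representation and its sharpness}\label{glob}
We can now state the general compactness theorem.

\begin{theorem}\label{main}
Assume Hypotheses {\rm 1--4} of Section {\rm\ref{hyp}}. Then there are a subsequence, a kernel $\mu$, a Borel function $f\ge0$, continuous in $(s,t)$ and satisfying \eqref{ident}, and a Borel function $g$ with $0\le g\le a+c+2c|\xi|^p$, such that the following holds. For every $u\in\W$, setting $E(u):=f[u]\mu+g[u]\LL^d$,
\begin{itemize}
\item[(i)] if $u_k\to u$ in $L^p$ and $\sup_k\Phi_k(u_k)<\infty$, then $E(u)(O)\le\liminf_kE_k(u_k)(O)$ for every relatively open set $O\subset X\times X$;
\item[(ii)] there are $u_k\in\W$ such that $u_k\to u$ in $L^p$ and $E_k(u_k)\weakstar E(u)$.
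\end{itemize}
In particular $\Phi_k$ $\Gamma$-converges on $\W$ to \eqref{Phi} with respect to the $L^p$ convergence. If $g_k\ge c_0|\xi|^p$ with $c_0>0$, the same is true for the weak convergence in $\W$, and we can take $g\ge c_0|\xi|^p$.
\end{theorem}

\begin{proof}
Claims (i) and (ii) follow from Propositions \ref{offd} and \ref{lambda} and Theorem \ref{repth}. If $g_k\ge c_0|\xi|^p$, admissible sequences converge weakly in $\W$. By (ii) we then have $\lambda_u\ge c_0|\nabla u|^p\LL^d$, so that $g$ can be replaced by $g\vee c_0|\xi|^p$.
\end{proof}

We return to the question of the Introduction. A sequence $(f_k,g_k)$ is \emph{standard} if it satisfies \eqref{std} for some $c_0,c_1,a$ and if, for every $n$, the second inequality in \eqref{far} holds for all $k$ with $\pi^n_k=1$. A functional is \emph{representable} if it has the form \eqref{Phi} on $C^\infty_c(\Omega;\R^m)$ for some positive measure $\mu$ and some Borel functions $f,g\ge0$. In the next theorem $\Gamma$-limits refer to the weak convergence in $\W$.

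\begin{theorem}\label{sharp}
Let $\mu_k$ be kernels satisfying \eqref{B}, and let $\nu_k$ be the sum of the two marginals of $\mu_k$. Then $\nu_k$ is bounded in $W^{1,p}(\Omega)^*$, and the following are equivalent.
\begin{itemize}
\item[(a)] $\{\nu_k\}$ is relatively compact for the norm of $W^{1,p}(\Omega)^*$.
\item[(b)] For all standard $(f_k,g_k)$, every subsequence of $\Phi_k$ has a further subsequence which $\Gamma$-converges to a functional \eqref{Phi}, where $g\ge0$, $\mu_k\weakstar\mu$ locally in $Y$, and $f$ satisfies \eqref{ident}.
\item[(c)] Let $\mu_k'$ be any kernels which satisfy \eqref{B} with some constant and whose marginals are at most $C(\nu_k+\LL^d)$ for some $C$. Then, for all standard $(f_k,g_k)$, every $\Gamma$-limit of a subsequence of the corresponding functionals is representable.
\end{itemize}
If these conditions hold, the limit in {\rm(b)} belongs to the same class: $\mu$ is a kernel satisfying \eqref{B}, and $(f,g)$ can be taken standard. If $p>d$ they always hold.
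\end{theorem}

\begin{proof}
We first show that, for $0<\delta\le1+{\rm diam}\,\Omega$ and $z\in W^{1,p}(\Omega)$,
\begin{equation}\label{near}
\int_{\Delta_\delta}(|z(x)|^p+|z(y)|^p)\,d\mu_k\le C\bigl(\|z\|^p_{L^p}+\delta^p\|\nabla z\|^p_{L^p}\bigr).
\end{equation}
The complex functions $\eta_j(x):=\delta\exp({\rm i}x_j/\delta)$, $j=1,\dots,d$, satisfy $\sum_j|D\eta_j|^p\ge1/C$ on $\Delta_\delta\cap Y$. Moreover $z(x)D\eta_j=D(z\eta_j)-\eta_j(y)Dz$. The bound for $z(x)$ follows by applying \eqref{B} to $z$ and to the real and imaginary parts of $z\eta_j$. The bound for $z(y)$ is symmetric. Taking the largest $\delta$ we get
\begin{equation}\label{trace}
\int_X|z|^p\,d\nu_k\le C\|z\|^p_{W^{1,p}}.
\end{equation}
So $\nu_k$ is bounded both in mass and in $W^{1,p}(\Omega)^*$. If $p>d$, the embedding of $W^{1,p}(\Omega)$ into $C(X)$ is compact. Then so is its adjoint, which gives (a).

\smallskip
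\emph{Sufficiency of} (a). If $z_k\weak0$ in $\W$, then $|z_k|\weak0$ in $W^{1,p}(\Omega)$, and (a) gives $\int|z_k|\,d\nu_k\to0$. Hence, with $\theta_k=c_1$, the sequence $\mu_k$ is diffuse. The same holds for any $\mu'_k$ as in (c), so the argument below proves both (b) and (c).

We apply Theorem \ref{main} to $c_1\mu_k$ and $f_k/c_1$, with $a_k=1$, $h_k=|\tau|^p$, $\rho_k=0$, and $\pi^n_k$ a constant depending on $n$. Conditions \eqref{U} and \eqref{control} follow from \eqref{B} and \eqref{std}. For \eqref{ball}, let $B=B_r(x^0)$ with $r\le1$. Let $\zeta$ be a cut-off function between $B$ and $B_{2r}(x^0)$ with $|\nabla\zeta|\le2/r$. Applying \eqref{B} to the functions $(x_j-x^0_j)\zeta$ we get $\mu_k(B\times B)\le Cr^d$. For $r>1$ we use the bound on the masses.

Since $\pi_k^n$ is constant, the measure built in Proposition \ref{offd} is a multiple of the local limit of $\mu_k$, and we absorb the factor into $f$. The growth and continuity bounds pass to $f$ by \eqref{ident}, first for rational arguments and then by continuity. Inequality \eqref{B} passes to $\mu$ for smooth $u$, and then for all $u$ by Fatou's lemma.

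\smallskip
\emph{Necessity of} (a). Suppose that (a) fails. Along a subsequence, $\nu_k$ converges weakly in $W^{1,p}(\Omega)^*$ to some $\nu$, and there are $w_k\weak w$ with $\inf_k\langle\nu_k-\nu,w_k\rangle>0$. Then $\liminf_k\int(w_k-w)\,d\nu_k>0$. By \eqref{trace} and H\"older's inequality there are $\e,\kappa>0$ such that $S_k:=\{|w_k-w|\ge\e\}$ satisfies $\nu_k(S_k)\ge\kappa$ for large $k$. We set
$$
z_k:=\bigl(1\wedge\e^{-1}|w_k-w|\bigr)\ee,\qquad\phi(s):=(1-|s|)^+.
$$
Then $z_k\weak0$ in $\W$ and $\phi(z_k)=0$ on $S_k$.

By \eqref{near} applied to $|z_k|$, there is $\delta>0$ such that
$$
\int_{Y\setminus\Delta_\delta}(\one_{S_k}(x)+\one_{S_k}(y))\,d\mu_k\ge\kappa/2\qquad\hbox{for large }k.
$$
Consider the standard sequence
$$
f_k:=M\one_{\{|x-y|\ge\delta\}}\bigl(\one_{S_k}(x)\phi(s)+\one_{S_k}(y)\phi(t)\bigr),\qquad g_k:=|\xi|^p .
$$
Condition (b) would give $\Phi(0)\ge M\kappa/2$. But $\Phi(0)\le\liminf_k\Phi_k(z_k)\le\sup_k\|\nabla z_k\|_{L^p}^p$. So (b) fails for $M$ large.

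Finally, cover $X$ by finitely many compact subsets, each so small that $\Omega$ contains a closed ball disjoint from it. Along a subsequence one of them, $K$, satisfies $\inf_k\nu_k(S_k\cap K)>0$. Let $\overline U$ be the corresponding ball, and let $\sigma_k$ be $\nu_k\res(S_k\cap K)$ normalized to mass one. Multiply $z_k$ by a smooth function equal to $1$ on $K$ and to $0$ on $U$. Lemma \ref{nonrep} below, with $\phi_k=\phi$, gives standard integrands whose limits are not representable. Its kernels satisfy \eqref{B} by \eqref{trace}, and their marginals are at most $C(\nu_k+\LL^d)$. So (c) fails.
\end{proof}

Condition (c) concerns all kernels with the given bound on the marginals. We do not claim that each individual sequence with non-compact marginals has a non-representable limit.

We now specialize Theorem \ref{main} to the setting of \cite{BDM}.

\begin{corollary}\label{leb}
Let the double integral in \eqref{Phik} be taken with respect to $\LL^{2d}$. Let $g_k$ satisfy \eqref{std}, let $q$ and $\ell$ be as in Section {\rm\ref{hyp}}, and let \eqref{far} hold with $\pi^n_k=\pi^n\in L^1(\Omega\times\Omega)$. Let $b_k\ge0$ satisfy $\int_\Omega b_k(x,y)\,dx\le c$ for all $y$. Assume one of the following conditions.
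\begin{itemize}
\item[(i)] We also have $\int_\Omega b_k(x,y)\,dy\le c$ for all $x$, and
$$
f_k\le b_k\Bigl(1+\frac{|s-t|^p}{|x-y|^p}\Bigr)+c\,\ell .
$$
\item[(ii)] The measures $b_k\LL^{2d}$ converge locally weakly$^*$ in $(\Omega\times\Omega)\setminus\Delta$ to $b\LL^{2d}$, with $b\in L^\infty$, and
$$
\tfrac1c\tilde f_k(x,y,2(s-t))\le f_k\le\tilde f_k(x,y,s-t)+c\,\ell,\qquad0\le\tilde f_k(x,y,\tau)\le\frac{b_k|\tau|^p}{|x-y|^p},
$$
where $\tilde f_k$ is Borel, convex in $\tau$, and radial in $\tau$ if $m\ge2$.
\end{itemize}
Then the conclusions of Theorem {\rm\ref{main}} hold, for a larger $c$, with $\mu=\LL^{2d}$. They also hold with $g_k=0$ in case {\rm(ii)}, and in case {\rm(i)} if $f_k\ge b_k(c_0|s-t|^p/|x-y|^p-1)$.
\end{corollary}

\begin{proof}
Every kernel with both marginals at most $C\LL^d$ satisfies \eqref{B}. This follows from the maximal theorem and the inequality
$$
|Du(x,y)|\le C\bigl(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\bigr),
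$$
which holds for an extension of $u$ and for $x,y$ outside a null set \cite{H}. Here $\mathcal M$ is the Hardy--Littlewood maximal operator.

We rewrite the functional with $\mu_k:=(1+b_k)\LL^{2d}$ and integrand $f_k/(1+b_k)$. We take $\rho_k:=c/(1+b_k)$, and $\theta_k:=c_1$, or $\theta_k:=0$ if $g_k=0$. One marginal of $\mu_k$ is bounded, so $\mu_k$ is half-diffuse and \eqref{ball} holds. Hypothesis 4 holds because a fixed absolutely continuous measure is diffuse. For the same reason $\mu\ll\LL^{2d}$, and we absorb the density into $f$.

In case (i) take $a_k:=b_k/(1+b_k)$ and $h_k:=a_k|\tau|^p$. Then $\mu_k$ is diffuse, and \eqref{B} gives \eqref{U}. Condition \eqref{control} follows from \eqref{B} and the coerciveness of $g_k$, or from the lower bound on $f_k$.

In case (ii) take $a_k:=0$ and $h_k(\tau):=\tilde f_k(x,y,|x-y|\tau)/(1+b_k)$. Then \eqref{control} is immediate. To check \eqref{U}, let $v$ be smooth and let $\sigma$ be a cluster point of $h_k(Dv)\mu_k$. As in Lemma \ref{ub}, $\sigma\res\Delta\le C|\nabla v|^p\LL^d$. By the lower bound on $f_k$ and \eqref{far}, $\sigma\res Y$ is absolutely continuous. It is thus carried by $\Omega\times\Omega$, where it is at most $b|Dv|^p\LL^{2d}$. Since $\LL^{2d}$ satisfies \eqref{B}, the mass of $\sigma$ is at most $C\|v\|^p_\W$.
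\end{proof}

\begin{remark}\rm
The hypotheses of \cite{BDM} imply those of case (ii), with $m=1$ and a subcritical $q$. In addition, there $g_k$ does not depend on $s$, and for every $r\in\R$
$$
f_k(x,y,s+r,t+r)\le(1+\omega(|x-y|))f_k(x,y,s,t)+\alpha_r(x,y)+c\,\ell,
$$
with $\alpha_r\in L^1$ and a modulus $\omega$ depending on $r$. If $u_k$ is a recovery sequence for $u$, then $|u_k|^q$ converges in $L^1$. So every cluster point of $E_k(u_k+r)$ is at most $\lambda_u$ on $\Delta$. By Proposition \ref{lambda}(iii) and symmetry, $\lambda_{u+r}=\lambda_u$. Then \cite[Theorem 20.1]{DM} allows us to take $g$ independent of $s$ and convex in $\xi$. This recovers the representation of the $\Gamma$-limit of $\Phi_k$ in \cite[Theorem 6.1]{BDM}.
\end{remark}

\section{Examples}\label{ex}
In this section $g_k=|\xi|^p$, $\Phi$ is the $\Gamma$-limit of a subsequence of $\Phi_k$, and
$$
R(u):=\Phi(u)-\int_\Omega|\nabla u|^p\,dx\ge0 .
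$$
Suppose that $\Phi$ is representable and finite on $C_c^\infty(\Omega;\R^m)$, with $R(0)=0$. Then for all $u_1,\dots,u_J\in C^\infty_c(\Omega;\R^m)$ with disjoint supports
\begin{equation}\label{pair}
R\Bigl(\sum_iu_i\Bigr)=\sum_iR(u_i)+\sum_{i<j}\bigl(R(u_i+u_j)-R(u_i)-R(u_j)\bigr).
\end{equation}
Indeed, a pair $\{x,y\}$ meets at most two of the supports. So the same identity holds pointwise for $f[u]-f[0]$ and for $g[u]-g[0]-|\nabla u|^p$.

\subsection{Loss of representation away from the diagonal}

\begin{lemma}\label{nonrep}
Let $K\subset X$ be compact, and let $U\subset\Omega$ be an open ball with $\overline U\cap K=\emptyset$. Let $\sigma_k$ be probability measures on $K$ vanishing on sets of zero capacity. Let $\phi_k\colon\R^m\to[0,1]$ be continuous with $\phi_k(0)=1$. Suppose that there are $z_k\weak0$ in $\W$ with $z_k=0$ in $U$ and $\phi_k(z_k)=0$ $\sigma_k$-a.e. Set
$$
\mu_k:=\sigma_k\otimes|U|^{-1}\LL^d\res U,\qquad f_k:=M\phi_k(s)(|t|\wedge1)+1-\phi_k(s).
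$$
If $M$ is large enough, no $\Gamma$-limit of a subsequence of $\Phi_k$ is representable.
\end{lemma}

\begin{proof}
Let $I(u):=M|U|^{-1}\int_U(|u|\wedge1)\,dy$ and $C_0:=\sup_k\|\nabla z_k\|_{L^p}^p$. The non-local term of $\Phi_k(u)$ is a convex combination of $I(u)$ and $1$. For $u\in C_c^\infty(U;\R^m)$ this gives the first of the inequalities
$$
I(u)\wedge1\le R(u)\le I(u)\wedge(1+C_0).
$$
The second one follows by testing with the sequences $u$ and $u+z_k$. In particular $R(u)=I(u)$ when $I(u)\le1$.

Let $M>2(1+C_0)$. Choose $u_1,\dots,u_J\in C^\infty_c(U;\R^m)$ with disjoint supports such that $I(u_i)\le1/2$ and $\sum_iI(u_i)\ge M/2$. Then \eqref{pair} would give $R(\sum_iu_i)=\sum_iI(u_i)>1+C_0$, which is impossible.
\end{proof}

In the next two examples $K\subset\Omega$ is a closed cube and $\phi(s):=(1-|s|)^+$.

\begin{example}[growth conditions do not suffice if $p\le d$]\rm
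We use the critical balls of Cioranescu and Murat \cite{CM}. Divide $K$ into $k^d$ equal cubes. In each of them take two concentric balls, the outer one with radius a quarter of the side. Since $p\le d$, we can choose the inner one with $p$-capacity $k^{-d}$ relative to the outer one. Let $\sigma_k$ be the uniform probability measure on the inner spheres. Let $z_k$ be $\ee$ times the sum of the capacitary potentials. Then $\|\nabla z_k\|_{L^p}=1$, and $z_k\to0$ in $L^p$ by Poincar\'e's inequality.

Let $\sigma_k^{\rm out}$ be the uniform probability measure on the outer spheres. H\"older's inequality along the radii and the trace inequality in the outer balls give
$$
\int|u|^p\,d\sigma_k\le C\int|u|^p\,d\sigma^{\rm out}_k+C\int_\Omega|\nabla u|^p\,dx\le C\|u\|^p_{W^{1,p}}.
$$
So the kernels of Lemma \ref{nonrep} satisfy \eqref{B}. With $\phi_k=\phi$ we obtain non-representable limits for a fixed bounded Lipschitz integrand. Thus, for every $p\le d$, condition (a) of Theorem \ref{sharp} does not follow from \eqref{B}.
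\end{example}

\begin{example}[equicontinuity is needed]\label{exosc}\rm
Let $p$ and $d$ be arbitrary, and let $\sigma_k$ be the normalized Lebesgue measure on $K$. Take $\phi_k(s):=\phi(ks)$ and $z_k:=k^{-1}\chi\ee$, where $\chi$ is smooth, $\chi=1$ on $K$ and $\chi=0$ on $U$. Then \eqref{std}, \eqref{B} and condition (a) hold, but by Lemma \ref{nonrep} the limits are not representable.
\end{example}

\subsection{Loss of representation on the diagonal}
The next example satisfies all the hypotheses of \cite{BDM}, with $\tilde f_k=b_k|\tau|^p/|x-y|^p$, except the lower bound on $f_k$. It also shows that one marginal is not enough in Corollary \ref{leb}(i), and that \eqref{control} cannot be removed from Theorem \ref{main}. The idea is that a chain of small balls can carry a constraint across the whole domain at no cost.

\begin{proposition}\label{onemarg}
Let $1<p\le d$, $m=1$, $\Omega=(0,1)^d$ and $\mu_k=\LL^{2d}$. There are Borel functions $f_k=f_k(x,y,s-t)$ and $b_k$, vanishing for $|x-y|>C/k$, such that
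$$
0\le f_k\le b_k(x,y)\frac{|s-t|^p}{|x-y|^p},\qquad\int_\Omega b_k(x,y)\,dx\le C,
$$
the measures $b_k\LL^{2d}$ converge weakly$^*$ to a multiple of $\LL^d$ on $\Delta$, and no $\Gamma$-limit of a subsequence of $\Phi_k$ is representable.
\end{proposition}

\begin{proof}
It is enough to consider even $k$. Let $\Omega^-$ and $\Omega^+$ be the parts of $\Omega$ where $x_d<1/2$ and $x_d>1/2$. Divide $\Omega$ into $N=k^d$ open cubes $Q_1,\dots,Q_N$ of side $1/k$. We number them layer by layer, so that consecutive cubes are adjacent and the first $N/2$ lie in $\Omega^-$.

We define inductively numbers $t_n$, balls $B_n\subset Q_n$, and functions $\zeta_n\in C^\infty_c(Q_n)$ with $\zeta_n=1$ on $B_n$. Let $t_1:=4k$. Given $t_n$, since points have zero capacity we can choose $B_n$ and $\zeta_n$ with
$$
\|t_n\zeta_n\|_{W^{1,p}}+|\supp\zeta_n|\le k^{-d-1}.
$$
We then choose $t_{n+1}\ge t_n+k$ such that $(t_{n+1}-t_n)^p|B_n|\ge4$. With $B_0:=\emptyset$ and $t_0:=0$, let
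$$
f_k(x,y,\tau):=\sum_{n=1}^N\frac{\one_{B_n}(x)}{|B_n|}\Bigl(\one_{Q_n}(y)P_n(\tau)+\one_{B_{n-1}}(y)L_n(\tau)\Bigr),
$$
where
$$
L_n(\tau):=|\tau|^p\one_{\{\tau>t_n-t_{n-1}\}},\qquad
P_n(\tau):=\begin{cases}(k^p|\tau-t_n|^p\wedge1)\one_{\{\tau>t_n-3k\}}&\hbox{if }n\le N/2,\\
(k^p|\tau|^p\wedge1)\one_{\{\tau<t_n-k\}}&\hbox{if }n>N/2.\end{cases}
$$
Both $L_n$ and $P_n$ are at most $k^p|\tau|^p$. So the stated bounds and convergence hold for
$$
b_k:=C\sum_n|B_n|^{-1}\one_{B_n}(x)\one_{Q_n\cup B_{n-1}}(y).
$$
Let $F_k$ denote the non-local term of $\Phi_k$, and let $u^\pm\in C^\infty_c(\Omega^\pm)$.

\smallskip
\emph{Step 1: $R(u^-+u^+)\le|\supp u^+|$, and in particular $R(u^-)=0$.} We use the constant sequence. For large $k$ all differences satisfy $|\tau|\le k$. Hence the terms $L_n$ vanish, and so do the terms $P_n$ unless $Q_n$ meets $\supp u^+$. Each remaining term contributes at most $|Q_n|$.

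\smallskip
\emph{Step 2: $R(u^+)=0$.} The functions $u_k:=u^++\sum_n\zeta_n(t_n-u^+)$ converge strongly to $u^+$ in $\W$, and $u_k=t_n$ on $B_n$. So the terms $L_n$ vanish. For large $k$ the terms $P_n$ vanish unless $y\in\supp\zeta_n$. Thus $F_k(u_k)\le1/k$.

\smallskip
Fix $\psi\in C_c^\infty((-1,1)^d)$ with $\psi(x)=x_1$ on $(-\frac12,\frac12)^d$. We call $r\psi((\cdot-x^0)/r)$ a \emph{bump} of size $r$. Its gradient equals $\ee$ on the cube $Q_r(x^0)$, which we call its \emph{core}.

\smallskip
\emph{Step 3: there is $\kappa>0$, independent of $r$, such that $R(u^-+u^+)\ge\kappa r^d$ if $u^\pm$ are bumps of size $r$.} Set
$$
\gamma:=\inf_{t\in\R}\int_{(0,1)^d}(|t-y_1|^p\wedge1)\,dy\in(0,1],\qquad V(\xi):=|\xi|^p-1-p(\xi_1-1)\ge0 .
$$
Let $w:=u^-+u^+$, suppose that $R(w)<\kappa r^d$ with $\kappa<\gamma/8$, and let $w_k$ be a recovery sequence. Let $Z$ be the union of the two cores. By convexity and weak convergence,
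$$
\int_\Omega|\nabla w_k|^p\,dx\ge\int_\Omega|\nabla w|^p\,dx+\int_ZV(\nabla w_k)\,dx-o(1).
$$
So, for large $k$,
\begin{equation}\label{budget}
F_k(w_k)+\int_Z\bigl(V(\nabla w_k)+|w_k-w|\bigr)\,dx<\kappa r^d<1 .
\end{equation}
Each core contains at least $(kr)^d/2$ of the cubes. Hence there are $n^-\le N/2<n^+$ such that, for $n=n^\pm$,
\begin{equation}\label{good}
\frac{k^d}{|B_n|}\int_{B_n}\int_{Q_n}P_n(w_k(x)-w_k(y))\,dy\,dx+k^d\int_{Q_n}\bigl(V(\nabla w_k)+|w_k-w|\bigr)\,dy\le2\kappa .
\end{equation}

For every $\e>0$ we have $|\xi-\ee|\le\e+C_\e V(\xi)$, and the function $|\cdot|^p\wedge1$ is Lipschitz. So, if $\kappa$ is small depending only on $p$ and $d$, Poincar\'e's inequality and \eqref{good} give
$$
k^d\int_{Q_n}(k^p|t-w_k(y)|^p\wedge1)\,dy\ge\tfrac34\gamma\qquad\hbox{for all $t\in\R$ and }n=n^\pm.
$$
By \eqref{good}, the fraction of $Q_n$ on which $|w_k|\ge k$ is at most $C/k$. By the definition of $P_n$, for large $k$ we thus have
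$$
k^d\int_{Q_n}P_n(w_k(x)-w_k(y))\,dy\ge\gamma/2
$$
in two cases: if $n=n^-$ and $w_k(x)\ge t_n-2k$, and if $n=n^+$ and $w_k(x)<t_n-2k$.

For every $n$ let $\vartheta_n$ be the fraction of $B_n$ on which $w_k\ge t_n-2k$. Since $\kappa<\gamma/8$, \eqref{good} yields $\vartheta_{n^-}<1/2<\vartheta_{n^+}$. So there is $n$ with $\vartheta_{n-1}<1/2\le\vartheta_n$. For this $n$ we have $w_k(x)-w_k(y)>t_n-t_{n-1}$ on at least a quarter of $B_n\times B_{n-1}$. The term $L_n$ then gives
$$
F_k(w_k)\ge\tfrac14(t_n-t_{n-1})^p|B_{n-1}|\ge1,
$$
which contradicts \eqref{budget}.

\smallskip
\emph{Step 4: conclusion.} Let $J>2^d/\kappa$. For $r$ small, take $J$ bumps $u_i^-$ with disjoint supports in $\Omega^-$ and one bump $u^+$ in $\Omega^+$, all of size $r$. If $\Phi$ were representable, \eqref{pair} and Steps 1--3 would give
$$
J\kappa r^d\le\sum_iR(u^-_i+u^+)=R\Bigl(\sum_iu_i^-+u^+\Bigr)\le(2r)^d,
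$$
which is false.
\end{proof}

\end{document}
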